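\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{note}{Note}

\begin{document}

\title[Sharp levels for adelic quantifier elimination]
{Sharp levels for the Krasner-Basarab quantifier elimination in the adeles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C10, 03C60; Secondary 11U09, 11S15, 12L12}
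\keywords{Adeles, Quantifier Elimination, Hyperfields, Close Local Fields, Wild Ramification}

\begin{abstract}
Derakhshan and Macintyre eliminate the quantifiers of the finite adeles of a number field relative to the hyperfields $K_v/(1+\cM_v^{m_v})$. We determine the threshold for the levels $m_v$. For formulas of quantifier depth $n$ and degree $d$, put $N=\prod_{j<n}\lcm(1,\dots,d^{2^j})$. Level $1$ suffices at the places prime to $N$. At a place above $p\mid N$, every level greater than $v(N)+v(p)/(p-1)$ suffices, and no level less than this number does. The result holds for all global fields, with no restriction on ramification and no constants added to the language.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Derakhshan and Macintyre \cite[Section 14]{DM} showed that a formula $\Phi$ about the finite adeles $\A_K^{fin}$ of a number field can be replaced by conditions on Krasner's hyperfields $K_v/(1+\cM_v^m)$. Outside a computable finite set $S$ of places the principal hyperfield, with $m=1$, is enough. At each $v\in S$ some higher level $m_v$ is used. Their theorem rests on the eliminations of Basarab \cite{Bas} and Kuhlmann \cite{Ku}, and does not say how large $S$ and the $m_v$ have to be. That is the question we answer here.

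Suppose the quantifiers of $\Phi$ are nested at most $n$ deep, and its polynomials have degree at most $d$ in the bound variables. For a normalized valuation $v$ of residue characteristic $p$, put
$$N=\prod_{j=0}^{n-1}\lcm(1,2,\dots,d^{2^j}),\qquad
\kappa_v=\begin{cases} v(N)+\dfrac{v(p)}{p-1}&\text{if }p\mid N,\\[2mm] 0&\text{if }p\nmid N.\end{cases}$$
We prove that any levels $m_v>\kappa_v$ will do (Theorem \ref{main}). We also give one such formula for which the elimination fails as soon as some $m_v<\kappa_v$ (Theorem \ref{lower}). So the exceptional places are exactly those above the primes $p\leq d^{2^{n-1}}$. Measured in units of $v(p)$, the threshold does not depend on $K$, however wildly $K$ is ramified, and it is at most $(2^n-1)\log_pd+1/(p-1)$. Global function fields are included, with $\kappa_v=\infty$ when the characteristic divides $N$.

Some explicit bounds were known. Brown \cite{Br} bounded the exceptional primes in the Ax-Kochen-Ershov transfer. For the levels, the closest work we know is the constructive elimination of Flenner \cite{Fl}, whose analysis of a single polynomial of degree $d$ uses levels up to about $2^dv(d!)$. For one quantifier our threshold at $p\leq d$ is $v(p)(\lfloor\log_pd\rfloor+1/(p-1))$. Lee \cite{Lee} shows that the theory of a finitely ramified Henselian field is determined by one hyperfield, whose level depends on the wild ramification. Jahnke, Ketelsen and Vermeulen \cite{JKV} use an expansion of $\cO/p$ when that ring is semiperfect. Our levels depend instead on the formula, and Theorem \ref{lower} shows that with free variables they must.

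The places prime to $N$ are the easier part. There we combine the projection of Collins \cite{Col} with the use of roots of derivatives, due to Cohen \cite{Coh}. The main work concerns $p\mid N$. Two $p$-adic fields with isomorphic hyperfields are close in the sense of Krasner and Deligne \cite{Del}. We realize them as two points of a ``disc'', the spectrum of a two-dimensional regular local ring. Each move of a back-and-forth game gives an \'etale cover of the whole disc, and we show that the resulting tower has a section over a smaller disc containing both points. Since the tower is treated as a whole, the loss $v(p)/(p-1)$ occurs only once. For ordinary discs, radii of convergence of algebraic functions were studied by Dwork and Robba \cite{DR}. The passage to definable sets uses resolution of singularities and compactness, in the spirit of Denef \cite{Den}.

\section{Generalities}\label{sec-gen}

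A valued field $L$ has valuation $v$, valuation ring $\cO$ and maximal ideal $\cM$. On a local field $v$ is normalized to have value group $\Z$. We write
$$\pi_m:L\rightarrow H_m(L)=L/(1+\cM^m),$$
and use $m>1$ only for local fields. The language of $H_m(L)$ is $\{\cdot,0,1,\Sigma\}$, where $\Sigma$ is the image of the graph of addition.

The image of $\cM^m$ is defined by $\Sigma(1,x,1)$, and $\cO=\{x:x\cM^m\subseteq\cM^m\}$. So the valuation is definable in $H_m(L)$, and $H_1(L)$ is interpretable there. So is $\cO/\cM^m$ (cf.\ \cite[Section 12]{DM}). An isomorphism $\tau:H_m(L)\rightarrow H_m(L')$ therefore induces isomorphisms of the value groups and of the rings $\cO/\cM^m$.

A {\it condition of level $m$} is a formula
$$\theta(\pi_mg_1(\bar x),\dots,\pi_mg_r(\bar x)),$$
where $g_i\in\Z[\bar x]$ and $\theta$ is a hyperfield formula without parameters.

Fix $n\geq1$ and $d\geq2$. Formulas of valued fields are written in the ring language with the relation $v(x)\leq v(y)$. Bound variables are taken distinct from each other and from the free ones. A formula has {\it complexity $(n,d)$} if its quantifier depth is at most $n$ and its polynomials have total degree at most $d$ in the bound variables. Put
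$$N_r=\prod_{j=0}^{r-1}\lcm(1,\dots,d^{2^j}),\qquad N=N_n.$$

Let $\cG\subseteq\Z[\bar x,Y]$ be a finite set which contains $Y$, is closed under $\partial/\partial Y$, and has degree at most $D$ in $Y$. For $f\in\cG$ and $1\leq r\leq D$, let $f_{\leq r}$ be the part of $f$ of degree at most $r$ in $Y$. With new variables $T$ and $s_g$ ($g\in\cG$), form
$$P_{f,r}=\Res_Y\Big(f_{\leq r},\ \sum_{g\in\cG}s_g\,g(\bar x,Y+T)\Big),$$
the resultant for the formal degrees $r$ and $D$. If $f(\bar a,Y)$ has degree $r$, leading coefficient $c$ and roots $\alpha_1,\dots,\alpha_r$, then
\begin{equation}\label{res}
P_{f,r}(\bar a;\bar s,T)=c^D\prod_{i=1}^r\sum_{g\in\cG}s_g\,g(\bar a,\alpha_i+T).
\end{equation}
Let $\Proj(\cG)\subseteq\Z[\bar x]$ consist of the coefficients in $Y$ of the members of $\cG$, and the coefficients in $\bar s,T$ of all the $P_{f,r}$.

Given $\phi$ of complexity $(n,d)$, we attach a finite set $\cF(\psi)$ of polynomials to each subformula $\psi$. For atomic $\psi$ take the polynomials occurring in it, with equations written as $g=0$. For Boolean combinations take the union. Let $\cF(\exists Y\psi)=\Proj(\cG)$, where $\cG$ is the closure of $\cF(\psi)\cup\{Y\}$ under $\partial/\partial Y$, and $D=d^{2^j}$ with $j$ the depth of $\psi$. This choice of $D$ is justified by the following.

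\begin{lem}\label{degree}
If $\psi$ has depth $j$, the members of $\cF(\psi)$ have total degree at most $d^{2^j}$ in the variables which are bound in $\phi$.
\end{lem}
\begin{proof}
Suppose $\cG$ has total degree at most $D$ in those variables. Each term of the resultant is a product of $D+r$ coefficients of powers $Y^i$, and the exponents $i$ add up to $rD$. A coefficient of $Y^i$ has degree at most $D-i$. So the term has degree at most $(D+r)D-rD=D^2$. Now use induction.
\end{proof}

\section{The principal sort}

Let $L,L'$ be Henselian, of residue characteristic $0$ or greater than $D$, and let $\tau:H_1(L)\rightarrow H_1(L')$ be an isomorphism. Say that $c$ and $c'$ {\it correspond} if $\tau\pi_1c=\pi_1c'$. If $c_i$ and $c_i'$ correspond and $v(\sum c_i)=\min v(c_i)$, then the two sums correspond, as one sees on dividing by a term of least value. Tuples $\bar a,\bar a'$ {\it match on} $\cF$ if $g(\bar a)$ and $g(\bar a')$ correspond for all $g\in\cF$.

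\begin{lem}\label{tame-step}
If $\bar a,\bar a'$ match on $\Proj(\cG)$, then for each $y\in L$ there is $y'\in L'$ such that $(\bar a,y)$ and $(\bar a',y')$ match on $\cG$.
\end{lem}
\begin{proof}
We suppress $\bar a$ and $\bar a'$. Each member of $\cG$ has the same degree on both sides.

\medskip
{\bf Case 1:} $y$ is a root of some $f\in\cG$ of degree $r\geq1$.
\medskip

Let $\cG_0=\{g\in\cG:g(y)=0\}$ and $\cG_1=\cG\setminus\cG_0$. For $g\in\cG_1$ choose $b_g\in L'$ corresponding to $g(y)$, with $b_1=1$. Putting $T=0$ in \eqref{res} on the two sides gives nonzero polynomials $P(\bar s),P'(\bar s)$ with corresponding coefficients.

Regard them as polynomials in the $s_g$ with $g\in\cG_0$. Choose a monomial of top degree occurring in them, and let $Q,Q'$ be its coefficients. Up to a constant, $Q$ is the product of the forms $\sum_{g\in\cG_1}s_gg(\alpha)$ over those roots $\alpha$ of $f$ at which all of $\cG_0$ vanishes. The same holds for $Q'$.

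Substitute $s_g/g(y)$ for $s_g$ in $Q$, and $s_g/b_g$ in $Q'$. Divide by corresponding coefficients of least value, and reduce to the residue fields. The reductions are identified by $\tau$. By Gauss's lemma the first is divisible by $\sum s_g$. So one of the normalized linear factors of the second reduces to a multiple of $\sum s_g$. As $b_1=1$, this gives an element $\beta$, algebraic over $L'$, with
\begin{equation}\label{beta}
g(\beta)=0\quad(g\in\cG_0),\qquad v(g(\beta)/b_g-1)>0\quad(g\in\cG_1).
\end{equation}

As in Thom's lemma, $\beta$ is unique. Suppose $\beta+h$ also satisfies \eqref{beta}, with $h\neq0$. Scale $f(\beta+hT)$ to a polynomial $F(T)$ whose coefficients have least value $0$. Since $F(0)=0$, its reduction has degree $i$ with $1\leq i\leq D$. The reduction of $F^{(i-1)}$ then has degree $1$, so $F^{(i-1)}(0)$ and $F^{(i-1)}(1)$ have different residues. This contradicts \eqref{beta} for $g=f^{(i-1)}$.

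Now $\beta$ is separable over the Henselian field $L'$, and its conjugates satisfy \eqref{beta}. So $\beta\in L'$, and we take $y'=\beta$.

\medskip
{\bf Case 2:} $y$ is not such a root.
\medskip

Among the roots in $L$ of the nonzero members of $\cG$, choose $\alpha$ nearest to $y$, and put $c=y-\alpha$. For nonzero $g\in\cG$, the value of
$$g(y)=\sum_i g^{(i)}(\alpha)c^i/i!$$
is the least value of the terms. Otherwise the reduction of the scaled polynomial $g(\alpha+cT)$ vanishes at $T=1$, to some order $j$ with $1\leq j\leq D$. Hensel's Lemma then gives a root of $g^{(j-1)}$ in $L$ nearer to $y$. So we may take $y'=\alpha'+c'$, with $\alpha'$ given by Case 1 and $c'$ corresponding to $c$.
\end{proof}

\begin{thm}\label{tame}
Given $\phi$ of complexity $(n,d)$, one can compute a condition of level $1$ which is equivalent to $\phi$ in all Henselian fields of residue characteristic $0$ or greater than $d^{2^{n-1}}$.
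\end{thm}
\begin{proof}
Let $\bar a,\bar a'$ be tuples from two such fields which satisfy the same conditions of level $1$. By the Keisler-Shelah theorem we may pass to ultrapowers and assume that they match on $\cF(\phi)$ for some $\tau$. Lemmas \ref{degree} and \ref{tame-step}, used in both directions, show by induction that tuples matching on $\cF(\psi)$ agree on the subformula $\psi$. So $\bar a,\bar a'$ agree on $\phi$. By compactness $\phi$ is equivalent to a condition, and we find one by enumerating proofs.
\end{proof}

\section{A lifting lemma}

Fontaine \cite[Proposition 1.7]{Fo} used divided powers to lift approximate points of certain complete intersections. Our algebras need not be complete intersections, so we prove a version with a different hypothesis.

\begin{lem}\label{lift}
Let $A$ be a $p$-adically complete domain of characteristic $0$, and $B$ a commutative $A$-algebra, free of finite rank. Let $0\neq a\in A$, and suppose $\epsilon=\sum b_l\otimes b_l'\in B\otimes_AB$ satisfies
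$$\sum b_lb_l'=a,\qquad (b\otimes1)\epsilon=(1\otimes b)\epsilon\quad(b\in B).$$
Let $w\in A$ be such that the $w^j/j!$ lie in $A$ and tend to $0$. Then every $A$-algebra map $B\rightarrow A/awA$ is congruent to an $A$-algebra map $B\rightarrow A$, modulo the closed ideal generated by the $w^j/j!$ with $j\geq1$.
\end{lem}
\begin{proof}
Write $B=P/J$, with $P$ a polynomial ring over $A$ and $u\mapsto\bar u$ the quotient map. Choose an $A$-linear section $s:B\rightarrow P$, and define $\delta:P\rightarrow J/J^2$ by
$$\delta(u)=\sum_l b_l\cdot c(u,b_l'),\qquad c(u,b)=u\,s(b)-s(\bar ub).$$
We have $c(uu',b)=u\,c(u',b)+c(u,\bar u'b)$. With the second property of $\epsilon$, this shows that $\delta$ is an $A$-derivation. By the first property, $\delta(f)=af$ for $f\in J$. Lifting the values of $\delta$ on the variables, we get a derivation $\xi:P\rightarrow J$ with
$$\xi(f)\equiv af\pmod{J^2}\qquad(f\in J).$$

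Put $Q=P[J/a]\subseteq P[1/a]$, $I=(J/a)Q$ and $\eta=\xi/a$. Then $\eta(P)\subseteq I$, and $\eta(f/a)\equiv f/a$ modulo $I^2$ for $f\in J$. So $\eta$ preserves each $I^j$ and acts on $I^j/I^{j+1}$ as multiplication by $j$. Hence
\begin{equation}\label{euler}
\eta(\eta-1)\cdots(\eta-j+1)Q\subseteq I^j,\qquad
(\eta-1)\cdots(\eta-j)I\subseteq I^{j+1}.
\end{equation}

Lift the given map to $y:P\rightarrow A$. Since $y(J)\subseteq awA$, it extends to $Q$, with $y(I)\subseteq wA$. The map
$$u\mapsto y\big((1+T)^\eta u\big)=\sum_{j\geq0}T^j\,y\Big(\binom{\eta}{j}u\Big)$$
is an $A$-algebra map, since $(1+T)^\eta$ is the exponential of a derivation. By \eqref{euler} the $j$th coefficient lies in $(w^j/j!)A$. So we may put $T=-1$, and obtain $y':Q\rightarrow A$ congruent to $y$ as required. The $j$th partial sum for $y'(u)$ is $(-1)^jy(\binom{\eta-1}{j}u)$, which tends to $0$ for $u\in I$ by \eqref{euler}. So $y'$ kills $J$.
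\end{proof}

\section{A disc joining two close fields}\label{sec-disc}

In this section and the next, $p\mid N$, and $k,k'$ are finite extensions of a finite extension $k_0$ of $\Q_p$. We are given an isomorphism
$$\tau:H_m(k)\rightarrow H_m(k'),\qquad m>v(N)+\frac{v(p)}{p-1},$$
with $\tau\pi_mc=\pi_mc$ for all $c\in k_0$. The valuation rings are $\cO,\cO',\cO_0$, and $\varpi_0$ is a uniformizer of $k_0$.

The induced isomorphism $\cO/\cM^m\rightarrow\cO'/\cM'^m$ is $\cO_0$-linear. By Hensel's Lemma it is compatible with a unique $k_0$-embedding into $k'$ of the maximal unramified subextension of $k/k_0$. That subextension still has uniformizer $\varpi_0$, so we may replace $k_0$ by it. All three fields then have the same residue field $\F$.

Choose uniformizers $\varpi,\varpi'$ with $\tau\pi_m\varpi=\pi_m\varpi'$. There is an Eisenstein equation $\varpi^{e}=\varpi_0u(\varpi)$, with $u\in\cO_0[t]$ and $u(0)$ a unit. Applying $\tau$, and using $\cO'=\cO_0[\varpi']$, we find $h\in\cO_0[t]$ with
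$$\varpi'^{\,e}=\varpi_0\big(u(\varpi')+\varpi'^{\,m}h(\varpi')\big).$$
Define
$$R=\cO_0[[t,Z]]\big/\big(t^{e}-\varpi_0(u(t)+Zh(t))\big).$$
This is a complete regular local ring of dimension $2$, with parameters $t,Z$. Each $c\in k_0^*$ lies in $t^{v(c)}R^*$. We have surjections
$$\rho:R\rightarrow\cO,\ (t,Z)\mapsto(\varpi,0),\qquad
\rho':R\rightarrow\cO',\ (t,Z)\mapsto(\varpi',\varpi'^{\,m}),$$
with kernels $(Z)$ and $(Z-t^m)$. Modulo $\cM^m$ and $\cM'^m$ they are identified by $\tau$.

\begin{lem}\label{interpolate}
Let $c\in k$ and $c'\in k'$.

(i) If $v(c),v(c')\geq j+m$, then $(c,c')=(\rho C,\rho'C)$ for some $C\in t^jR$.

(ii) If $c\neq0$ and $\tau\pi_mc=\pi_mc'$, the same holds for some $C\in t^{v(c)}R^*$.
\end{lem}
\begin{proof}
For (i), combine multiples of $t^jZ$ and $t^j(Z-t^m)$. For (ii), take any $C\in t^{v(c)}R^*$ with $\rho C=c$. Then $\pi_m\rho'C=\pi_mc'$, and we correct $C$ by a factor from $1+ZR$.
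\end{proof}

The smaller disc is given by the $t$-adic completion $A$ of $R[V]/(t^mV-Z)$. Since $t$ is not a zero divisor and $A/tA=\F[V]$, the ring $A$ is a domain. We extend $\rho$ and $\rho'$ to $A$ by $V\mapsto0$ and $V\mapsto1$.

A {\it cover of index $M$} is the integral closure $B$ of $R$ in a finite extension of $\Frac R$, such that $B[1/t]$ is \'etale over $R[1/t]$ and all local degrees above the $t$-adic valuation divide $M$.

\begin{lem}\label{section}
Let $B$ be a cover of index $N$. Every extension of $\rho$ to a map $B\rightarrow\cO$ equals $\rho\sigma$ for a unique $R$-algebra map $\sigma:B\rightarrow A$. The same holds for $\rho'$.
\end{lem}
\begin{proof}
Two such maps $\sigma$ agree on an open and closed subset of $\mathrm{Spec}\,A[1/t]$, since $B[1/t]$ is finite \'etale over $R[1/t]$. This subset contains the point $\rho$, and $A$ is a domain. That proves uniqueness.

For existence, choose a prime $q$ greater than $p$ and than the degree of the cover, and let $t_1=t^{1/q}$. The ring $R_1=R[t_1]$ is regular with parameters $t_1,Z$, and $A_1=A\otimes_RR_1$ is a domain for the same reason as $A$. Let $B_1$ be the normalization of $B[t_1]$. By linear disjointness $B_1[1/t]=B[1/t]\otimes_RR_1$, and the local degrees of $B_1$ over $R_1$ above $t_1$ still divide $N$. The given point extends to a map from $B_1$ to $R_1/(Z)$, which is the valuation ring of $k(\varpi^{1/q})$.

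Put $a=Nt_1$. We claim that $a$ multiplies the trace dual of $B_1$ over $R_1$ into $B_1$. As $B_1$ is normal, this can be checked at the primes of height one. Away from $t_1$ the extension is \'etale. In a completion above $t_1$, the trace of $1$ divides $N$, so $1/a$ has non-integral trace. Thus $1/a$ is not in the inverse different, and the different divides $a$.

The ring $B_1$ is normal of dimension $2$, hence Cohen-Macaulay, hence free over $R_1$. Let $(b_l)$ be a basis and $(b_l^*)$ its trace dual. Then $\sum b_l^*\otimes b_l$ is the separability idempotent of the field extension. By the claim, $\epsilon=\sum ab_l^*\otimes b_l$ satisfies the hypothesis of Lemma \ref{lift} for the $A_1$-algebra $B_1\otimes_{R_1}A_1$.

The given point induces a map from this algebra to $A_1/(Z)$. Up to a unit,
$$w=Z/a=t^{\,m-v(N)-1/q}\,V.$$
Now $m-v(N)-v(p)/(p-1)\geq1/(p-1)>1/q$, and $v(j!)\leq jv(p)/(p-1)$. So the $w^j/j!$ with $j\geq1$ lie in $VA_1$ and tend to $0$. Lemma \ref{lift} gives $\sigma:B_1\rightarrow A_1$ inducing the given point at $V=0$.

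The elements of $\sigma(B)$ have degree less than $q$ over $\Frac A$, and $\Frac A_1$ has prime degree $q$. So they lie in $A_1\cap\Frac A=A$. For $\rho'$, replace $Z$ by $Z-t^m$ and $V$ by $V-1$.
\end{proof}

\section{Back and forth along the disc}

Let $\bar R$ be the integral closure of $R$ in an algebraic closure of $\Frac R$. We take all covers inside $\bar R$. Since $R$ is complete, $\bar R$ is a local domain. Let $\bar\rho:\bar R[1/t]\rightarrow k^{alg}$ be any extension of $\rho$. An element of $\bar R$ is a unit exactly when its image under $\bar\rho$ has value $0$. The same holds for extensions of $\rho'$.

A {\it monomial} is $0$ or an element of $t^\lambda\bar R^*$ with $\lambda\in\Q$.

\begin{lem}\label{monomial}
Let $u\neq0$ be a root of a nonzero polynomial $F$ over $\bar R[1/t]$.

(i) Suppose $F$ has coefficients in $\bar R$, one of them a unit. If $u\in\bar R[1/t]$ and $v(\bar\rho u)=0$, then $u\in\bar R^*$.

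(ii) If the coefficients of $F$ are monomials, then $u$ is a monomial.
\end{lem}
\begin{proof}
Let an element of the fraction field of a normal local domain be a root of a polynomial over that domain with a unit coefficient. Then the element or its inverse lies in the domain \cite[Theorem 67]{Ka}. This gives (i). In (ii), both $u$ and $1/u$ are integral over $\bar R[1/t]$, so $\bar\rho u\neq0$. Scaling $u$ and $F$ by powers of $t$ reduces us to (i).
\end{proof}

An {\it $\cF$-link of index $M$} consists of a cover $B$ of index $M$, an $R$-algebra map $\sigma:B\rightarrow A$, and a tuple $\bar X$ from $B[1/t]$ such that $g(\bar X)$ is a monomial for each $g\in\cF$. Its {\it ends} are $\bar a=\rho\sigma\bar X$ and $\bar a'=\rho'\sigma\bar X$. Note that $v(g(\bar a))=v(g(\bar a'))$ for $g\in\cF$.

\begin{lem}\label{wild-step}
Let $\cG$ and $D$ be as in Section \ref{sec-gen}, and suppose that $M_1=M\cdot\lcm(1,\dots,D)$ divides $N$. Let $\bar a,\bar a'$ be the ends of a $\Proj(\cG)$-link of index $M$. For each $y\in k$ there is $y'\in k'$ such that $(\bar a,y),(\bar a',y')$ are the ends of a $\cG$-link of index $M_1$. The same holds with $k,k'$ interchanged.
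\end{lem}
\begin{proof}
Let the link be $(B,\sigma,\bar X)$, and choose $\bar\rho$ extending $\rho\sigma$. The polynomials $g(\bar X,Y)$, $g\in\cG$, have monomial coefficients. Let the $\alpha_i$ be the roots of the nonzero ones. They lie in $\bar R[1/t]$, and the $\bar\rho\alpha_i$ are the roots of the nonzero $g(\bar a,Y)$.

If $\alpha_i$ is a root of $f$, of degree $r$, and $\alpha_j$ is a root of $g$, then $\alpha_j-\alpha_i$ is a root of the coefficient of $s_g^r$ in $P_{f,r}(\bar X;\bar s,T)$. By Lemma \ref{monomial}(ii), all differences $\alpha_j-\alpha_i$ are monomials.

\begin{claim}
There is $\xi\in\bar R[1/t]$ with $\bar\rho\xi=y$ such that every $\xi-\alpha_i$ is a monomial. Moreover $g(\bar X,\xi)\in R[1/t]$ and $(\partial g/\partial Y)(\bar X,\xi)\neq0$ for some $g\in\cG$.
\end{claim}
\begin{proof}
If $y=\bar\rho\alpha_i$, take $\xi=\alpha_i$. It is a simple root of some $g\in\cG$.

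Otherwise choose a root $\alpha$ for which $\lambda=v(y-\bar\rho\alpha)$ is greatest, and $g\in\cG$ with $g(\bar X,Y)$ nonzero and vanishing at $\alpha$. Take $C\in t^{\Z}R^*$ with $\rho C=g(\bar a,y)$. Let $\xi$ be a root of $g(\bar X,Y)-C$ with $\bar\rho\xi=y$. Put $u=(\xi-\alpha)/t^\lambda$, so that $v(\bar\rho u)=0$.

Each $\delta_i=(\alpha_i-\alpha)/t^\lambda$ is a monomial. Put
$$\ell_i(T)=T-\delta_i\ \text{ if }\delta_i\in\bar R,\qquad \ell_i(T)=1-T/\delta_i\ \text{ otherwise}.$$
These polynomials lie in $\bar R[T]$ and have nonzero reductions. By the choice of $\alpha$, every $\bar\rho(\ell_i(u))$ has value $0$.

We have $g(\bar X,\alpha+t^\lambda T)=C_1G(T)$, where $C_1$ is a nonzero monomial and $G$ is a product of some of the $\ell_i$, including the factor $T$. The monomial $C/C_1=G(u)$ has value $0$ under $\bar\rho$, so it is a unit. Thus $u$ is a root of $G(T)-C/C_1\in\bar R[T]$, whose reduction is not constant. By Lemma \ref{monomial}(i), $u\in\bar R$. So every $\ell_i(u)$ is a unit, and every $\xi-\alpha_i$ is a nonzero monomial. In particular $\xi$ is not a root of $\partial g/\partial Y$.
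\end{proof}

By the claim, $f(\bar X,\xi)$ is a monomial for all $f\in\cG$. In particular $(\partial g/\partial Y)(\bar X,\xi)$ is invertible in $\bar R[1/t]$, and hence in $B[1/t][\xi]$. The minimal polynomial of $\xi$ over the normal ring $B[1/t]$ divides $g(\bar X,Y)-g(\bar X,\xi)$. So $B[1/t][\xi]$ is \'etale over $B[1/t]$, of degree at most $D$.

It follows that $B[1/t][\xi]=B'[1/t]$ for a cover $B'$. The local degrees of $B'$ over $B$ are at most $D$, so $B'$ has index $M_1$. Since $\bar\rho\xi\in k$, we have $\bar\rho(B')\subseteq\cO$. Lemma \ref{section} gives $\sigma':B'\rightarrow A$ with $\rho\sigma'=\bar\rho$ on $B'$, and by uniqueness $\sigma'$ extends $\sigma$. Take $y'=\rho'\sigma'\xi$. The argument starting from $k'$ is the same.
\end{proof}

\begin{thm}\label{transfer}
Let $\phi$ have complexity $(n,d)$. Let $\bar X$ be a tuple from $R[1/t]$ such that $g(\bar X)$ is a monomial for all $g\in\cF(\phi)$. Then
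$$k\models\phi(\rho\bar X)\Leftrightarrow k'\models\phi(\rho'\bar X).$$
\end{thm}
\begin{proof}
We show by induction that the ends of an $\cF(\psi)$-link of index $N/N_j$ agree on any subformula $\psi$ of depth $j$. This is clear for atomic formulas and Boolean combinations. For a quantifier, apply Lemma \ref{wild-step} with $D=d^{2^{j-1}}$, so that $M_1=N/N_{j-1}$. Finally, $R$ is a cover of index $1$.
\end{proof}

\begin{note}
Taking $k_0=\Q_p$ and $\bar X$ empty, we see that an isomorphism $H_m(k)\cong H_m(k')$ fixing $\pi_mp$, with $m>v(N)+v(p)/(p-1)$, forces $k$ and $k'$ to satisfy the same sentences of complexity $(n,d)$. It is not required that $\tau$ lift to the fields.
\end{note}

\section{The higher sorts}

Let $k$ be a finite extension of $\Q_p$.

\begin{lem}\label{orbit}
Let $E\subseteq H_m(k)^r$ be definable in the field $k$. Then the union of the images of $E$ under all automorphisms of $H_m(k)$ is definable in $H_m(k)$ without parameters.
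\end{lem}
\begin{proof}
The group $H_m(k)^*$ is the product of the cyclic group generated by a uniformizer and the finite group of elements of value $0$, of order $l$ say. The cyclic factor is a finite union of cosets of the $l$th powers, so it is definable with parameters. The subsets of $\Z^r$ definable in $k$ are Presburger sets \cite{Cl}. So $E$ is definable in $H_m(k)$ with parameters.

Let $\bar c$ list the finitely many elements of value $0$ or $1$. Every element is definable from $\bar c$, so $E$ is defined by some $\theta(\bar x,\bar c)$. The type of $\bar c$ is algebraic, so is isolated by some $\chi$. Each realization of $\chi$ is a permutation of $\bar c$, and so is the image of $\bar c$ under an automorphism. The required formula is $\exists\bar z(\chi(\bar z)\wedge\theta(\bar x,\bar z))$.
\end{proof}

\begin{thm}\label{wild}
Suppose $p\mid N$ and $m>v(N)+v(p)/(p-1)$. Every $\phi(\bar x)$ of complexity $(n,d)$ is equivalent in $k$ to a condition of level $m$, which can be computed.
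\end{thm}
\begin{proof}
Polynomial equations are conditions. So by Noetherian induction it is enough to take an integral closed subvariety $W$ of affine space over $\Q$, and find a condition equivalent to $\phi$ on the $k$-points of a nonempty open subset of $W$.

By Hironaka's theorem \cite{Hi}, $\Q(W)$ has a smooth projective model $W'$ with a simple normal crossings divisor $\Delta$ supporting the divisors of the nonzero functions among the $x_i$ and the $g\in\cF(\phi)$.

Fix $P\in W'(k)$ and an affine open neighbourhood $\mathrm{Spec}\,\Q[\bar h]$ of $P$. Put $k_0=\Q_p[\bar h(P)]$. Let $\bar s$ be local equations in $\Q(W)$ for the components of $\Delta$ through $P$, and extend them to local coordinates $(\bar s,\bar z)$ at $P$ over $k_0$. Near $P$, each nonzero $x_i$ or $g$ is a product of integer powers of the $s_j$ and a convergent series over $k_0$ in $\bar s,\bar z$ with nonzero constant term. For each $\Q_p$-embedding $\iota:k_0\rightarrow k$ we use the conjugate coordinates and series near $\iota P$.

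Since $\Q[\bar h(P)]$ is dense in $k_0$, there is a tuple $\bar u$ from $\Q[\bar h]$ whose values at $P$ are a uniformizer of $k_0$ and representatives of $\cO_0^*/(1+\cM_0^m)$.

\begin{claim}
The finite set $\{\iota P\}$ has a neighbourhood $\cU$ in $W'(k)$ with the following property. If $Q,Q'\in\cU\setminus\Delta$, and an automorphism $\tau$ of $H_m(k)$ takes $\pi_m(\bar s,\bar u)(Q)$ to $\pi_m(\bar s,\bar u)(Q')$, then $\bar x(Q)$ and $\bar x(Q')$ agree on $\phi$.
\end{claim}
\begin{proof}
Say $Q$ is near $\iota P$ and $Q'$ is near $\iota'P$. For small $\cU$ we have $\pi_m\bar u(Q)=\pi_m\iota\bar u(P)$, and likewise for $Q'$. So $\tau\pi_m\iota=\pi_m\iota'$ on $k_0$. Form the ring $R$ of Section \ref{sec-disc}, with $k'=k$ and with $k_0$ embedded by $\iota$ and $\iota'$.

Choose $j$ so large that our series converge in $R[1/t]$ on arguments from $t^jR$, with values in $c(1+tR)$, where $c$ is the constant term. This depends only on the values of their coefficients. Take $\cU$ so small that all local coordinates have value at least $j+m$ on it.

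By Lemma \ref{interpolate} we can lift the pairs $(s_i(Q),s_i(Q'))$ to nonzero monomials in $t^jR$, and the pairs $(z_i(Q),z_i(Q'))$ to elements of $t^jR$. Substituting these lifts gives a tuple $\bar X$ from $R[1/t]$ with $\rho\bar X=\bar x(Q)$ and $\rho'\bar X=\bar x(Q')$, and with $g(\bar X)$ a monomial for $g\in\cF(\phi)$. Now apply Theorem \ref{transfer}.
\end{proof}

The set $\{\iota P\}$ is the set of $k$-rational zeros of finitely many $F_i\in\Q_p[\bar h]$. So we may shrink $\cU$ to a set given by lower bounds for the $v(h_i)$ and $v(F_i)$. Approximating coefficients, we may take these inequalities to be over $\Q$.

Finitely many such $\cU$ cover the compact space $W'(k)$. Choose a nonempty open $W^\circ\subseteq W$ which is identified with an open subset of $W'\setminus\Delta$ inside all the chosen affine sets. Shrink it so that all the functions used are quotients of integer polynomials in $\bar x$ whose denominators do not vanish on $W^\circ$.

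On $W^\circ(k)$, membership of $\cU$ is then a condition of level $m$. By the claim, a point $Q\in\cU\cap W^\circ(k)$ satisfies $\phi$ exactly when $\pi_m(\bar s,\bar u)(Q)$ lies in an automorphic image of
$$\{\pi_m(\bar s,\bar u)(Q'):Q'\in\cU\cap W^\circ(k),\ k\models\phi(Q')\}.$$
By Lemma \ref{orbit} this too is a condition of level $m$. Take the disjunction over the $\cU$.

The theory of $k$ is decidable \cite{PR}, so an equivalent condition can be found by search.
\end{proof}

\section{The adelic elimination}

Let $K$ be a global field, and $\A_K^{fin}$ the restricted product of its non-archimedean completions. A {\it system of levels} is a family $\mathbf m=(m_v)$ of positive integers for which $S=\{v:m_v>1\}$ is finite. For a condition $\Psi$ of level $1$, put
$$[[\Psi(\bar x)]]_S=\{v\notin S:K_v\models\Psi(\bar x(v))\}.$$
As in \cite{DM}, $Fin$ says that a set is finite, and $C_j$ that it has at least $j$ elements. An {\it elimination of level $\mathbf m$} for $\Phi(\bar x)$ is a Boolean combination, equivalent to $\Phi$ on $\A_K^{fin}$, of statements of these types:
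\begin{itemize}
\item (type I) $Fin([[\Psi(\bar x)]]_S)$, with $\Psi$ of level $1$;
\item (type II) $C_j([[\Psi(\bar x)]]_S)$, with $\Psi$ of level $1$;
\item (type III) $K_v\models\Psi(\bar x(v))$, with $v\in S$ and $\Psi$ of level $m_v$.
\end{itemize}
Recall that $\kappa_v$ is $v(N)+v(p)/(p-1)$ if the residue characteristic $p$ divides $N$, and is $0$ otherwise.

\begin{thm}\label{main}
Let $K$ be a global field, and suppose $m_v>\kappa_v$ for all $v$. Then every ring formula of complexity $(n,d)$ has an elimination of level $\mathbf m$, which can be computed.
\end{thm}
\begin{proof}
We first check that the Feferman-Vaught reduction \cite{FV} preserves complexity. By induction, each subformula is equivalent to some $\Theta([[\psi_1]],\dots,[[\psi_l]])$. Here $\Theta$ is a formula of Boolean algebras with $Fin$, and $[[\psi_i]]$ is the set of all places at which the valued field formula $\psi_i$ holds.

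To pass a quantifier $\exists y$, replace the $\psi_i$ by Boolean combinations of themselves and $v(y)\geq0$, so that they form a partition and each decides $v(y)\geq0$. The new local formulas are the $\exists y\,\psi_i$. The new Boolean formula says that the places can be partitioned into sets $E_i\subseteq[[\exists y\,\psi_i]]$ satisfying $\Theta$, with $E_i$ finite whenever $\psi_i$ has the conjunct $v(y)<0$. So the final local formulas have complexity $(n,d)$.

By the quantifier elimination for powerset algebras with $Fin$ and the $C_j$ (\cite{FV}, cf.\ \cite[Section 5]{DM}), we are left with statements $Fin([[\psi]])$ and $C_j([[\psi]])$, where $\psi$ has complexity $(n,d)$.

If $p\mid N$ then $\kappa_v>1$, so $v\in S$. Hence Theorem \ref{tame} gives one condition $\Psi$ of level $1$ equivalent to $\psi$ at all $v\notin S$. At each $v\in S$, Theorem \ref{tame} or Theorem \ref{wild} gives an equivalent condition $\Psi_v$ of level $m_v$. Then $Fin([[\psi]])$ is equivalent to $Fin([[\Psi]]_S)$, and $C_j([[\psi]])$ is equivalent to
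$$\bigvee_{E\subseteq S,\ |E|\leq j}\Big(C_{j-|E|}([[\Psi]]_S)\wedge\bigwedge_{v\in E}K_v\models\Psi_v\Big).$$
\end{proof}

\section{The levels cannot be lowered}

\begin{lem}\label{power}
There is a positive existential ring formula $\Phi(z)$ of complexity $(n,d)$ which, for a unit $z$ of any commutative ring, says that $z$ is an $N$th power.
\end{lem}
\begin{proof}
Let $1\leq r\leq d^{2^j}$. We first express $z=x^r$, for a unit $z$, by a formula $\Pi_{j,r}(x,z)$ of depth $j$ and of total degree at most $d$ in all its variables. For $j=0$ use the equation itself. For $j\geq1$ put $l=2^j$, and write
$$d^l-r=\sum_{i=1}^lc_id^{\,l-i},\qquad0\leq c_i<d.$$
The formula says that $x$ is invertible, and that there are $y_1,\dots,y_{l-1}$ with
$$x^{c_i}y_i=y_{i-1}^d\quad(1\leq i\leq l),\qquad y_0=x,\quad y_l=z.$$
Quantify the middle variable first, and treat the two halves of the chain separately in the same way. This gives depth $j$.

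For $p\mid N$, let $r_j$ be the largest power of $p$ not exceeding $d^{2^j}$. Let $\Phi_0$ be $z=z$, and let $\Phi_{j+1}(z)$ be $\exists x(\Pi_{j,r_j}(x,z)\wedge\Phi_j(x))$. Then $\Phi_n$ has depth $n$, and says that $z$ is an $(r_0\cdots r_{n-1})$th power. This exponent is the $p$-part of $N$. Take the conjunction over $p$.
\end{proof}

\begin{lem}\label{units}
If $1\leq m<\kappa_v$, some element of $1+\cM_v^m$ is not an $N$th power in $K_v$.
\end{lem}
\begin{proof}
Here $p\mid N$. In characteristic $p$ take $1+\varpi^j$, where $\varpi$ is a uniformizer, $j\geq m$ and $p\nmid j$.

In characteristic $0$, put $U_i=1+\cM_v^i$ and $e=v(p)$, and let $p^b$ be the $p$-part of $N$. Let $j$ be the greatest integer less than $pe/(p-1)$. Then $p\nmid j$ and $j\geq e/(p-1)$, so
$$U_j^{p^{b-1}}\subseteq U_{j+e(b-1)}\subseteq U_m.$$
If $U_m$ consisted of $p^b$th powers, we would get $U_j\subseteq\mu\cdot(K_v^*)^p$, where $\mu$ is the group of roots of unity of $p$-power order in $K_v$.

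Let $q$ be the size of the residue field. By the structure of the unit filtration \cite[Chapter I]{FeVo}, the image of $U_j$ in $K_v^*/(K_v^*)^p$ has order $q$ if $\mu=1$, and $pq$ otherwise. The image of $\mu$ has order $1$ or $p$ respectively. This is a contradiction.
\end{proof}

\begin{thm}\label{lower}
Let $K$ be a global field, and suppose $m_v<\kappa_v$ for some $v$. Then the formula $\Phi$ of Lemma \ref{power} has no elimination of level $\mathbf m$.
\end{thm}
\begin{proof}
Choose $u\in1+\cM_v^{m_v}$ which is not an $N$th power. An elimination involves finitely many polynomials $g(z)$. For small $c\in K_v^*$, the class $\pi_{m_v}g(c^N)$ is that of the lowest nonzero term of $g$, so it equals $\pi_{m_v}g(uc^N)$. Consider the two ideles with components $c^N$ and $uc^N$ at $v$, and $1$ elsewhere. The elimination does not distinguish them, but only the first satisfies $\Phi$.
\end{proof}

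The sorts of \cite{DM} are indexed by $\Delta_{p,l}=\{\gamma:\gamma\leq l\,v(p)\}$, which is our level $l\,v(p)+1$. Write $v_p$ for the $p$-adic valuation of $\Q$.

\begin{cor}
Consider elimination for all formulas of complexity $(n,d)$.

(i) For a number field, the least possible $S$ consists of the places above the primes $p\leq d^{2^{n-1}}$. At such a place the index $l=v_p(N)+1$ always suffices. The least index is $v_p(N)$ if $v(p)<p-1$, and $v_p(N)+1$ if $v(p)>p-1$.

(ii) For $K=\Q$ the least levels are $m_2=v_2(N)+2$, and $m_p=v_p(N)+1$ for odd $p$.

(iii) For a function field of characteristic $p$, the principal sort suffices at all places if $p>d^{2^{n-1}}$. Otherwise no system of levels suffices.
\end{cor}
\begin{proof}
All this follows from Theorems \ref{main} and \ref{lower}, except the failure of $m_2=v_2(N)+1$ in (ii). For that, use the proof of Theorem \ref{lower} with $u=1+2^{v_2(N)+1}$.
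\end{proof}

\section{Two remarks on what is left open}

\begin{note}
The equality $m_v=\kappa_v$ can occur only when $p-1$ divides $v(p)$. Elimination at that level fails whenever $1+\cM_v^{m_v}\not\subseteq(K_v^*)^N$, as for $\Q_2$. We do not decide the remaining cases of equality.
\end{note}

\begin{note}
The conditions of types I and II in Theorem \ref{main} are the same for all $K$, and so is the ratio $\kappa_v/v(p)$ for number fields. The conditions of type III given by our proof depend on $K_v$. We have not shown that, at these levels, one condition serves for all finite extensions of $\Q_p$.
\end{note}

\begin{thebibliography}{99}

\bibitem{Bas}
\c{S}.~A. Basarab, \emph{Relative elimination of quantifiers for Henselian valued fields}, Ann. Pure Appl. Logic \textbf{53} (1991), 51--74.

\bibitem{Br}
S.~S. Brown, \emph{Bounds on transfer principles for algebraically closed and complete discretely valued fields}, Mem. Amer. Math. Soc., no.~204, 1978.

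\bibitem{Cl}
R.~Cluckers, \emph{Presburger sets and $P$-minimal fields}, J. Symbolic Logic \textbf{68} (2003), 153--162.

\bibitem{Coh}
P.~J. Cohen, \emph{Decision procedures for real and $p$-adic fields}, Comm. Pure Appl. Math. \textbf{22} (1969), 131--151.

\bibitem{Col}
G.~E. Collins, \emph{Quantifier elimination for real closed fields by cylindrical algebraic decomposition}, Lecture Notes in Comput. Sci., vol.~33, Springer, 1975, pp.~134--183.

\bibitem{Del}
P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, pp.~119--157.

\bibitem{Den}
J.~Denef, \emph{Monomialization of morphisms and $p$-adic quantifier elimination}, arXiv:1108.6237.

\bibitem{DM}
J.~Derakhshan and A.~Macintyre, \emph{Some supplements to Feferman-Vaught related to the model theory of adeles}, Ann. Pure Appl. Logic \textbf{165} (2014), 1639--1679. Section numbers refer to the arXiv version of 2013.

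\bibitem{DR}
B.~Dwork and P.~Robba, \emph{On natural radii of $p$-adic convergence}, Trans. Amer. Math. Soc. \textbf{256} (1979), 199--213.

\bibitem{FV}
S.~Feferman and R.~L. Vaught, \emph{The first order properties of products of algebraic systems}, Fund. Math. \textbf{47} (1959), 57--103.

\bibitem{FeVo}
I.~B. Fesenko and S.~V. Vostokov, \emph{Local fields and their extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{Fl}
J.~Flenner, \emph{Relative decidability and definability in Henselian valued fields}, J. Symbolic Logic \textbf{76} (2011), 1240--1260.

\bibitem{Fo}
J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem{Hi}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem{JKV}
F.~Jahnke, M.~Ketelsen, and F.~Vermeulen, \emph{AKE principles in roughly deeply ramified Henselian valued fields}, arXiv:2609.15376.

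\bibitem{Ka}
I.~Kaplansky, \emph{Commutative rings}, revised ed., University of Chicago Press, 1974.

\bibitem{Ku}
F.-V. Kuhlmann, \emph{Quantifier elimination for Henselian fields relative to additive and multiplicative congruences}, Israel J. Math. \textbf{85} (1994), 277--306.

\bibitem{Lee}
J.~Lee, \emph{The Ax-Kochen-Ershov principles via the higher valued hyperfield}, arXiv:2502.19863.

\bibitem{PR}
A.~Prestel and P.~Roquette, \emph{Formally $p$-adic fields}, Lecture Notes in Math., vol.~1050, Springer, 1984.

\end{thebibliography}
\end{document}
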